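\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\gtil}{\widetilde{g}}
\newcommand{\scal}{\mathrm{Scal}}
\newcommand{\lie}{\mathcal{L}}
\DeclareMathOperator{\divg}{div}
\let\<\langle
\let\>\rangle

\begin{document}

\title[Solutions to the constraint equations with an arbitrary TT-tensor]
{Solutions to the Einstein constraint equations with an arbitrary TT-tensor and generic positive mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an existence result for the vacuum conformal constraint equations which holds in every Yamabe class and needs no smallness assumption. On a closed 3-manifold other than the sphere, for a generic metric and a generic positive mean curvature, the lapse can be chosen so that the equations have a solution for every non-zero TT-tensor. This fails on the sphere. In any dimension, such a lapse exists as soon as the mean curvature is nearly constant on one domain that carries no conformal Killing vector field.
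\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The conformal method and its conformal thin sandwich (CTS) formulation \cite{BI,Max14} are meant to produce initial data for Einstein's equations out of freely chosen seed data. They achieve this when the mean curvature is constant (CMC). Whether they can be made to work far from the CMC case, for seed data that are not small, is a central question of the theory.

Let $M$ be a closed connected manifold of dimension $n\geq3$. The seed data, all assumed smooth, are
\begin{itemize}
\item a Riemannian metric $g$, with Yamabe invariant $\cY_g$,
\item a function $\tau$, the mean curvature,
\item a trace-free, divergence-free symmetric 2-tensor $\sigma$ (a TT-tensor),
\item a positive function $\eta$, the lapse.
\end{itemize}
The unknowns are a positive function $\phi$ and a vector field $W$. Put $N=\frac{2n}{n-2}$ and let $\bL W$ be the trace-free part of $\lie_Wg$. The pair
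\[
\widehat g=\phi^{N-2}g,\qquad \widehat K=\frac{\tau}{n}\widehat g+\phi^{-2}\Big(\sigma+\frac1{2\eta}\bL W\Big)
\]
solves the vacuum constraint equations if and only if
\begin{subequations}\label{system}
\begin{align}
-\frac{4(n-1)}{n-2}\Delta\phi+\scal\,\phi&=-\frac{n-1}{n}\tau^2\phi^{N-1}+\Big|\sigma+\frac1{2\eta}\bL W\Big|^2\phi^{-N-1},\label{eqLich}\\
\divg\Big(\frac1{2\eta}\bL W\Big)&=\frac{n-1}{n}\phi^Nd\tau.\label{eqVector}
\end{align}
\end{subequations}

The CMC case was settled by J. Isenberg \cite{Ise}. For $\tau$ a non-zero constant, there is a solution exactly when $\sigma\not\equiv0$ or $\cY_g<0$. We call such a $\sigma$ \emph{admissible}. Existence for admissible $\sigma$ persists when $d\tau/\tau$ is small on all of $M$ \cite{IM,ACI,DGH}. For general $\tau$, M. Holst, G. Nagy, G. Tsogtgerel \cite{HNT} and D. Maxwell \cite{Max09} found solutions when $\cY_g>0$ and $\sigma$ is small (see \cite{And,CG} for later approaches). R. Gicquaud \cite{Gic} extended this to $\cY_g=0$, again for small $\sigma$, under an integral inequality on $\tau$.

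M. Dahl, R. Gicquaud and E. Humbert \cite{DGH} showed, for $\tau>0$ and $2\eta\equiv1$, that every admissible $\sigma$ gives a solution unless the \emph{limit equation}
\begin{equation}\label{eqLimit}
\divg\Big(\frac1{2\eta}\bL W\Big)=\alpha\sqrt{\frac{n-1}{n}}\,\Big|\frac1{2\eta}\bL W\Big|\frac{d\tau}{\tau}
\end{equation}
has a non-zero solution for some $\alpha\in(0,1]$. They verified this criterion under near-CMC conditions, showed that these hold, for given $\tau$, on a $C^0$-dense set of metrics, and asked about density in a stronger topology. In the other direction, non-existence is known for some large data \cite{Max11,Ngu}, and numerical experiments \cite{DHKM} suggest that it is common. As far as we know, all existence theorems for vacuum data without symmetry on closed manifolds require either $\sigma$ or $d\tau/\tau$ to be globally small.

In this paper we remove both restrictions by choosing the lapse. We assume throughout that $\tau>0$. The case $\tau<0$ follows by changing the signs of $\tau$, $\sigma$ and $W$. We say that $\eta$ is \emph{effective} for $(g,\tau)$ if, for every admissible $\sigma$, the set of solutions to \eqref{system} is non-empty and compact. Our main result, Theorem \ref{thmMain}, is the following.

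\begin{quote}\itshape
Let $M$ be a closed 3-manifold and $g$ a metric without local conformal Killing vector fields. If $M$ is not the sphere, every $\tau$ in a $C^\infty$-open and dense set of positive functions admits an effective lapse. If $M$ is the sphere, there is a non-empty open set of positive functions which admit none.
\end{quote}

The condition on $g$ is generic \cite{BCS}. In every dimension, Theorem \ref{thmLocal} shows that the near-CMC condition of \cite{DGH} needs to hold only on a single domain, for instance a small ball, with $\tau$ an arbitrary positive function elsewhere. Replacing $g$ by $(2\eta)^{-2/n}g$ turns the lapse into $1/2$ \cite{Max14}, so both theorems also say that the classical conformal method works in a suitable representative of the conformal class. The lapse depends on $(g,\tau)$ but not on $\sigma$. We make no claim about uniqueness, or about mean curvatures that have zeros.

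The proofs treat \eqref{eqVector} as a problem of elasticity in which the stiffness $1/2\eta$ is at our disposal. We attach a degree to \eqref{eqLimit} with $\alpha=1$, and a non-zero degree gives an effective lapse. A stiffness which is very small and varies exponentially outside a domain makes the degree depend only on that domain. We then take for the domain a small ball around a saddle point of $\tau$. Eleven thin stiff rings placed in this ball give the degree $\pm2$. The sphere is exceptional because only there can a Morse function have no saddle point.

Section \ref{secPrelim} defines the degree and relates it to \eqref{system}. Section \ref{secCarleman} localizes it, and Section \ref{secSaddle} computes it near a saddle point. Section \ref{secGeneric} proves the main theorem.

\section{Preliminaries}\label{secPrelim}

We set
\[
\rho=\frac1{2\eta},\qquad\omega=\sqrt{\frac{n-1}{n}}\,\frac{d\tau}{\tau},
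\]
and we omit the volume form $d\mu^g$ from integrals. Trace-free symmetric tensors are viewed as endomorphisms, so that $\bL W$ and its norm depend only on the conformal class of $g$.

We use the standard properties of the Leray--Schauder degree \cite{GD}. Let $T$ be a compact, continuous, positively homogeneous map of a Banach space with no non-zero fixed point. Then $\|f-Tf\|\geq c\|f\|$ for some $c>0$. The degree of $I-T$ on a ball centered at $0$ does not depend on the ball, and it is unchanged by compact perturbations smaller than $c\|f\|$ on the boundary of the ball. We also use commutativity: if $a$ and $b$ are continuous positively homogeneous maps between two Banach spaces and $b$ is compact, then $I-ab$ and $I-ba$ have the same degree.

\subsection{The degree of the limit equation}

A \emph{domain} is a non-empty connected open subset $\Omega\subset M$ with smooth, possibly empty, boundary. It is \emph{rigid} if it carries no non-zero conformal Killing vector field. Since $n\geq3$, the trace-free Korn inequality
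\[
\|W\|_{H^1(\Omega)}\leq C\big(\|\bL W\|_{L^2(\Omega)}+\|W\|_{L^2(\Omega)}\big)
\]
holds without boundary conditions (see \cite{Dain}; the Riemannian case follows by freezing coefficients). On a rigid domain the last term can be dropped, by Rellich's theorem.

A \emph{weight} is a measurable function bounded between two positive constants. Let $\rho$ be a weight on a rigid domain $\Omega$. For every 1-form $\xi\in L^2(\Omega)$ there is a unique $W=R_\rho\xi\in H^1(\Omega)$ such that
\begin{equation}\label{eqWeak}
\frac12\int_\Omega\rho\<\bL W,\bL Y\>=-\int_\Omega\xi(Y)\qquad\text{for all }Y\in H^1(\Omega).
\end{equation}
The operator $R_\rho$ is compact. We define
\[
S_\rho\xi=\rho\,\bL R_\rho\xi,\qquad T_\rho f=|S_\rho(f\omega)|\quad\text{for }f\in L^2(\Omega).
\]
The fixed points $f=\rho|\bL W|$ of $T_\rho$ correspond to the weak solutions of \eqref{eqLimit} with $\alpha=1$, with the natural boundary condition. If $0$ is the only one, we let $\deg(\Omega,\rho)$ be the degree of $I-T_\rho$.

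\begin{lemma}\label{lmDegree}
Assume that $\deg(\Omega,\rho)$ is defined.
\begin{enumerate}
\item It is the degree of $W\mapsto W-R_\rho(\rho|\bL W|\omega)$ on $H^1(\Omega)$. In particular, it depends only on $\omega$, the conformal class of $g$ and the measure $\rho\,d\mu^g$.
\item It stays defined and unchanged under $C^1$-small changes of $g$ and $\tau$.
\item If $\Omega=M$, there is a smooth weight with the same degree.
\end{enumerate}
\end{lemma}

\begin{proof}
The first point is commutativity. For the second, identify the bundles of trace-free tensors of nearby metrics by isometries close to the identity. Then $\bL:H^1\to L^2$ varies continuously in operator norm. Hence rigidity persists, and $f\mapsto S_\rho(f\omega)$ varies continuously in operator norm.

For the third, take smooth weights $\rho_k\to\rho$ almost everywhere, with uniform upper and lower bounds. For any right hand side in $(H^1)^*$, the corresponding solutions of \eqref{eqWeak} satisfy $\|\bL(W_k-W)\|_{L^2}\leq C\|(\rho_k-\rho)\bL W\|_{L^2}\to0$. Since $L^2$ embeds compactly in $(H^1)^*$, it follows that $S_{\rho_k}\to S_\rho$ in operator norm.
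\end{proof}

\subsection{From the degree to the constraint equations}

Let $A$ be a continuous tensor field, and assume that $A\not\equiv0$ or $\cY_g<0$. Since $\tau>0$, Equation \eqref{eqLich} with $A$ in place of $\sigma+\rho\bL W$ has a unique positive solution $\phi_A$. It depends continuously on $A$ in the uniform norm, and it is $C^2$ if $A$ is H\"older continuous (see \cite[Proposition 2]{Max09} and \cite[Lemma 2.3]{DGH}). We set
\[
\Phi(A)=\sqrt{\tfrac{n-1}{n}}\,\tau\phi_A^N.
\]
The next lemma is the observation behind the limit equation of \cite{DGH}.

\begin{lemma}\label{lmLich}
Let $A_k$ be H\"older continuous tensor fields as above and let $t_k\to\infty$. If $A_k/t_k\to A$ uniformly, then $\Phi(A_k)/t_k\to|A|$ uniformly.
\end{lemma}

\begin{proof}
Set $\psi_k=t_k^{-1/N}\phi_{A_k}$, and define $\chi_k\geq0$ by $\sqrt{\frac{n-1}n}\,\tau\chi_k^N=|A_k|/t_k$. The functions $\chi_k$ converge uniformly, and
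\[
t_k^{-2/n}\Big(-\frac{4(n-1)}{n-2}\Delta\psi_k+\scal\,\psi_k\Big)=\frac{n-1}{n}\tau^2\,\frac{\chi_k^{2N}-\psi_k^{2N}}{\psi_k^{N+1}}.
\]
Given $\delta>0$, choose a smooth $u$ with $|u-\chi_k|<\delta$ for large $k$. The positive constants $c$, $C$ below do not depend on $k$.

At a maximum point of $\psi_k-u$ with value larger than $2\delta$, we have $\psi_k>\chi_k+\delta$ and $\Delta\psi_k\leq\Delta u$. The left hand side is then at least $-Ct_k^{-2/n}\psi_k$, and the right hand side is at most $-c\psi_k$. At a minimum point with value less than $-2\delta$, we have $0<\psi_k<\chi_k-\delta$ and $\Delta\psi_k\geq\Delta u$. The left hand side is then at most $Ct_k^{-2/n}$, and the right hand side is at least $c$. Both cases are impossible for large $k$, so $|\psi_k-\chi_k|\leq3\delta$.
\end{proof}

\begin{proposition}\label{propEffective}
If $M$ is rigid, $\rho$ is a smooth weight and $\deg(M,\rho)$ is defined and non-zero, then $\eta=1/2\rho$ is effective.
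\end{proposition}

\begin{proof}
By elliptic regularity, $T_\rho$ maps $L^q$ compactly into $L^{q'}$ when $\frac1{q'}>\frac1q-\frac1n$, and into $C^0$ when $q>n$. Applying commutativity finitely many times, we see that $I-T_\rho$ has degree $\deg(M,\rho)$ on $C^0(M)$ as well.

Let $\sigma$ be admissible. For $f\in C^0(M)$, set $A_f=\sigma+S_\rho(f\omega)$ and $\Psi(f)=\Phi(A_f)$. The tensor $A_f$ is H\"older continuous and $f\mapsto A_f$ is compact into $C^0$. Since $\sigma$ is a TT-tensor,
\[
\int_M\rho^{-1}\<A_f,\sigma\>=\int_M\rho^{-1}|\sigma|^2,
\]
so the $A_f$ stay away from $0$ if $\sigma\not\equiv0$. Hence $\Psi$ is well defined, continuous and compact. Its fixed points correspond to the solutions of \eqref{system}, through $f=\sqrt{\frac{n-1}n}\,\tau\phi^N$ and $W=R_\rho(f\omega)$.

If $t_k=\|f_k\|_{C^0}\to\infty$, a subsequence of $A_{f_k}/t_k$ converges uniformly. So Lemma \ref{lmLich} gives
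\[
\|\Psi(f)-T_\rho f\|_{C^0}=o(\|f\|_{C^0})\qquad\text{as }\|f\|_{C^0}\to\infty.
\]
The fixed points of $\Psi$ therefore form a bounded, hence compact, set, and $I-\Psi$ has degree $\deg(M,\rho)\neq0$ on large balls. Smoothness of the solutions and compactness in $C^\infty$ follow by the usual bootstrap.
\end{proof}

\section{A Carleman argument}\label{secCarleman}

In this section we show that a weight on any rigid domain can be extended to $M$, and then smoothed, without changing the degree. The tool is a Korn inequality with exponential weights. Inequalities of this kind are familiar from gluing constructions \cite{CD}.

\begin{lemma}\label{lmCarleman}
Let $\Omega\neq M$ be a domain. There are a smooth function $\psi$ and constants $C$, $\lambda_0$ such that, for all $\lambda\geq\lambda_0$ and all $Z\in H^1(M)$ vanishing on $\Omega$,
\begin{equation}\label{eqCarleman}
\|e^{\lambda\psi}Z\|_{H^1}+\lambda\|e^{\lambda\psi}Z\|_{L^2}\leq C\|e^{\lambda\psi}\bL Z\|_{L^2}.
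\end{equation}
\end{lemma}

\begin{proof}
Take a Morse function and move its critical points into $\Omega$ by a diffeomorphism. This gives $\psi$ with $d\psi\neq0$ on $M\setminus\Omega$. With $V=e^{\lambda\psi}Z$ we have
\[
e^{\lambda\psi}\bL Z=\bL V-\lambda\,s(d\psi)V,\qquad s(\zeta)V=\zeta\otimes V^\flat+V^\flat\otimes\zeta-\tfrac2n\zeta(V)g.
\]
The map $s(\zeta)$ is injective for every non-zero \emph{complex} covector $\zeta$. Indeed, $\zeta\otimes V^\flat+V^\flat\otimes\zeta$ has rank at most $2<n$. If it is a multiple of $g$, it vanishes, and then $V=0$. By homogeneity and compactness, on $M\setminus\Omega$ and for real $\zeta$,
\[
|s(i\zeta-\lambda d\psi)V|\geq c\,(|\zeta|+\lambda)|V|.
\]
If $V$ is supported in a small coordinate ball centered on $M\setminus\Omega$, freezing coefficients and using Plancherel's theorem gives
\[
\|V\|_{H^1}+\lambda\|V\|_{L^2}\leq C\|\bL V-\lambda s(d\psi)V\|_{L^2}+C\|V\|_{L^2}.
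\]
A finite partition of unity extends this to all $V$ vanishing on $\Omega$, because its commutators with the operator are of order zero and independent of $\lambda$. For large $\lambda$ the last term is absorbed.
\end{proof}

\begin{proposition}\label{propExtension}
Let $\rho_\Omega$ be a weight on a rigid domain $\Omega$ for which $\deg(\Omega,\rho_\Omega)$ is defined. Then $M$ is rigid, and there is a smooth weight $\rho$ on $M$ with $\deg(M,\rho)=\deg(\Omega,\rho_\Omega)$.
\end{proposition}

\begin{proof}
We may assume that $\Omega\neq M$. A conformal Killing vector field on $M$ vanishes on $\Omega$, hence everywhere by \eqref{eqCarleman}. Set $D=M\setminus\overline\Omega$ and $\rho_D=e^{2\lambda\psi}$, and let $H_0$ be the space of fields in $H^1(M)$ that vanish on $\Omega$. By \eqref{eqCarleman}, the form $\int_D\rho_D|\bL Z|^2$ is coercive on $H_0$. So for $\xi\in L^2(D)$ there is a unique $Z\in H_0$ with
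\begin{equation}\label{eqZ}
\frac12\int_D\rho_D\<\bL Z,\bL Y\>=-\int_D\xi(Y)\qquad\text{for all }Y\in H_0.
\end{equation}
We put $S_D\xi=\rho_D\bL Z$. Taking $\xi=f\omega$ and $Y=Z$, and using \eqref{eqCarleman},
\[
\|e^{\lambda\psi}\bL Z\|_{L^2}^2\leq\frac{2C}{\lambda}\|\omega\|_{L^\infty}\|e^{-\lambda\psi}f\|_{L^2(D)}\|e^{\lambda\psi}\bL Z\|_{L^2}.
\]
We fix $\lambda$ so large that this gives
\begin{equation}\label{eqContraction}
\|e^{-\lambda\psi}S_D(f\omega)\|_{L^2(D)}\leq\tfrac12\|e^{-\lambda\psi}f\|_{L^2(D)}.
\end{equation}

For $t>0$, let $\rho_t=\rho_\Omega$ on $\Omega$ and $\rho_t=t\rho_D$ on $D$. Let $E:H^1(\Omega)\to H^1(M)$ be the extension operator that minimizes $\int_D\rho_D|\bL\cdot|^2$. The decomposition $H^1(M)=EH^1(\Omega)\oplus H_0$ is orthogonal for the form $\int_M\rho_t|\bL\cdot|^2$, for every $t$. Hence $R_{\rho_t}\xi=EU_t+t^{-1}Z$, where $Z$ solves \eqref{eqZ} and, for all $Y\in H^1(\Omega)$,
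\[
\frac12\int_\Omega\rho_\Omega\<\bL U_t,\bL Y\>+\frac t2\int_D\rho_D\<\bL EU_t,\bL EY\>=-\int_M\xi(EY).
\]
As $\Omega$ is rigid, this equation is also uniquely solvable for $t=0$, and $\|U_t-U_0\|_{H^1}\leq Ct\|\xi\|_{L^2}$. Now $S_{\rho_t}\xi$ equals $\rho_\Omega\bL U_t$ on $\Omega$ and $\rho_D\bL Z+t\rho_D\bL EU_t$ on $D$. So, as $t\to0$, $S_{\rho_t}$ converges in operator norm to a triangular operator
\[
(\xi_\Omega,\xi_D)\mapsto\big(S_{\rho_\Omega}\xi_\Omega+S'\xi_D,\;S_D\xi_D\big)
\]
on $L^2(\Omega)\oplus L^2(D)$, with $S'$ and $S_D$ compact. For $\theta\in[0,1]$, consider
\[
T^\theta(f_\Omega,f_D)=\big(|S_{\rho_\Omega}(f_\Omega\omega)+\theta S'(f_D\omega)|,\;\theta|S_D(f_D\omega)|\big).
\]
A fixed point has $f_D=0$ by \eqref{eqContraction}, and then $f_\Omega=0$ by assumption. So $I-T^1$ has the degree of $I-T^0$, which is $\deg(\Omega,\rho_\Omega)$. Since $T_{\rho_t}\to T^1$ uniformly on the unit ball, $\deg(M,\rho_t)=\deg(\Omega,\rho_\Omega)$ for small $t$. Lemma \ref{lmDegree} provides a smooth weight with this degree.
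\end{proof}

We say that $g$ has \emph{no local conformal Killing vector field} if every domain is rigid. Our first theorem reduces to \cite[Corollary 1.4]{DGH} when $\Omega=M$.

\begin{theorem}\label{thmLocal}
Let $n\geq3$, let $\Omega\subset M$ be a rigid domain, and set
\[
C_\Omega=\inf_{W\neq0}\frac{\|\bL W\|_{L^2(\Omega)}}{\|W\|_{L^N(\Omega)}}>0.
\]
Every positive function $\tau$ on $M$ such that
\[
\Big\|\frac{d\tau}{\tau}\Big\|_{L^n(\Omega)}<\frac12\sqrt{\frac{n}{n-1}}\,C_\Omega
\]
admits an effective lapse. In particular, if $g$ has no local conformal Killing vector field, the positive functions which admit an effective lapse contain a $C^1$-open and $C^1$-dense set.
\end{theorem}

\begin{proof}
Use the weight $1$ on $\Omega$. Taking $Y=W$ in \eqref{eqWeak} and applying H\"older's inequality,
\[
\|T_1f\|_{L^2}\leq2C_\Omega^{-1}\|\omega\|_{L^n(\Omega)}\|f\|_{L^2}.
\]
The constant is less than $1$, so $\deg(\Omega,1)=1$. Propositions \ref{propExtension} and \ref{propEffective} give the lapse.

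If every domain is rigid, the hypothesis holds for any $\tau$ which is constant on some ball. Such functions are $C^1$-dense: cutting off $\tau-\max\tau$ on a ball of radius $r$ around a maximum point changes $\tau$ by $O(r)$ in $C^1$. For a fixed ball, the hypothesis is $C^1$-open.
\end{proof}

\section{A saddle point argument}\label{secSaddle}

The previous theorem does not give density in $C^\infty$, because $C_\Omega$ tends to zero very quickly on shrinking balls. In this section $n=3$, and we work near a point $p$ with the following properties.
\begin{itemize}
\item[(H1)] $d\tau(p)=0$, and the Hessian of $\tau$ at $p$ is invertible, indefinite and has three distinct eigenvalues.
\item[(H2)] The only formal power series $X$ at $p$ with $\bL X=0$ is $X=0$.
\end{itemize}

By Lemma \ref{lmDegree} we may change $g$ conformally. We first make the Ricci tensor, and hence the full curvature, vanish at $p$. We then take normal coordinates and divide the metric by $(\det g_{ij})^{1/3}$. This gives $g_{ij}=\delta_{ij}+O(|x|^3)$ and $d\mu^g=dx$. Conjugation by $(g_{ij})^{1/2}$ identifies trace-free $g$-symmetric endomorphisms isometrically with trace-free symmetric matrices. Then
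\begin{equation}\label{eqExpansion}
\bL=\bL_0+O(|x|^3)\,\partial+O(|x|^2),\qquad\omega=Qx+O(|x|^2),
\end{equation}
where $\bL_0$ is the Euclidean operator and $Q$ is a symmetric matrix with the properties listed in (H1).

The kernel $\fk$ of $\bL_0$ has dimension $10$. It consists of the fields
\begin{equation}\label{eqCKV}
Y(x)=a+\lambda x+\Sigma x+2\<b,x\>x-|x|^2b,
\end{equation}
with $a,b\in\bR^3$, $\lambda\in\bR$ and $\Sigma$ skew-symmetric. We define a polynomial map $v:\bR^3\to\fk^*$ by
\[
v(x)(Y)=\<Y(x),Qx\>.
\]

\subsection{Reduction to dimension ten}

\begin{lemma}\label{lmFormal}
There are polynomial vector fields $X_1,\dots,X_{10}$ and homogeneous polynomial tensor fields $h_1,\dots,h_{10}$, of degrees $k_i$, such that
\[
\bL X_i=h_i+O(|x|^{k_i+1})
\]
and no non-trivial linear combination of the $h_i$ has the form $\bL_0V$ on a ball.
\end{lemma}

\begin{proof}
Choose graded decompositions $\fk\oplus\mathcal V'$ of the space of formal vector fields and $\bL_0\mathcal V'\oplus\mathcal S'$ of the space of formal trace-free symmetric tensors. The operator $\bL_0$ lowers degrees by one, while $\bL-\bL_0$ raises them. So for each $Y\in\fk$ we can solve degree by degree for a unique $V\in\mathcal V'$ with $\bL(Y+V)\in\mathcal S'$. By (H2), the linear map $Y\mapsto\bL(Y+V)$ is injective.

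Take a basis of its image adapted to the filtration by order of vanishing. The lowest order terms $h_i\in\mathcal S'$ of this basis are linearly independent. Truncating the corresponding series $Y+V$ gives the $X_i$.

Suppose that a polynomial $h\in\mathcal S'$ equals $\bL_0V$ on a ball. Then $V$ is smooth by ellipticity, and a Taylor polynomial of $V$ solves the same equation. Hence $h\in\bL_0\mathcal V'\cap\mathcal S'=\{0\}$.
\end{proof}

Let $\cH$ be the span of the $h_i$. Let $B\subset\bR^3$ be a ball centered at $0$ and $\rho$ a weight on $B$. Fix a closed complement $\fk^\perp$ of $\fk$ in $H^1(B)$. For $h\in\cH$, let $V_h\in\fk^\perp$ be the minimizer of $\int_B\rho|h+\bL_0V|^2dx$, and set
\[
A_h=\rho\,(h+\bL_0V_h),\qquad\cE_\rho(h)=\int_B|A_h|\,v(x)\,dx.
\]
Then $\cE_\rho:\cH\to\fk^*$ is a continuous, positively homogeneous map between spaces of dimension $10$. If it vanishes only at $0$, it has a Brouwer degree, defined up to sign.

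\begin{proposition}\label{propReduction}
If $\cE_\rho$ vanishes only at $0$, then for small $\epsilon>0$ the ball $\epsilon B$ is rigid and $\deg(\epsilon B,\rho(\cdot/\epsilon))=\pm\deg\cE_\rho$.
\end{proposition}

\begin{proof}
We rescale $\epsilon B$ to $B$. By \eqref{eqExpansion}, the rescaled operator $\bL_\epsilon$ and the rescaled form $\omega_\epsilon$ satisfy
\begin{equation}\label{eqRescaled}
\|\bL_\epsilon-\bL_0\|_{H^1\to L^2}=O(\epsilon^3),\qquad\omega_\epsilon=\epsilon^2Qx+O(\epsilon^3).
\end{equation}
Define $J_\epsilon:\fk^\perp\times\cH\to H^1(B)$ by
\[
J_\epsilon(V,h)=V+\sum_ic_i\,\epsilon^{-k_i-1}X_i(\epsilon\,\cdot)\qquad\text{for }h=\sum_ic_ih_i.
\]
Then $\bL_\epsilon J_\epsilon$ converges in operator norm to $(V,h)\mapsto\bL_0V+h$. This limit is bounded below, by Korn's inequality and Lemma \ref{lmFormal}. So for small $\epsilon$ the operator $\bL_\epsilon J_\epsilon$ is injective. Since $J_\epsilon$ is Fredholm of index $0$, it is an isomorphism, and $\bL_\epsilon$ is injective. This proves rigidity.

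Write $A=\rho\,\bL_\epsilon J_\epsilon(V,h)$, and define two linear forms on $H^1(B)$ by
\[
\mathcal A(Y)=\frac12\int_B\<A,\bL_\epsilon Y\>\,dx,\qquad\mathcal B(Y)=\int_B|A|\,\omega_\epsilon(Y)\,dx.
\]
Fix an isomorphism $\iota:\cH\to\fk^*$, and consider the following maps from $\fk^\perp\times\cH$ to $(\fk^\perp)^*\times\fk^*$:
\[
F_\epsilon(V,h)=\big((\mathcal A+\mathcal B)|_{\fk^\perp},\ \epsilon^{-2}(\mathcal A+\mathcal B)|_{\fk}\big),\qquad\Lambda_\epsilon(V,h)=\big(\mathcal A|_{\fk^\perp},\ \iota h\big).
\]
The map $\Lambda_\epsilon$ is linear and $F_\epsilon-\Lambda_\epsilon$ is compact. By \eqref{eqRescaled}, $\mathcal A|_\fk=O(\epsilon^3)$ and $\mathcal B=O(\epsilon^2)$. So $F_\epsilon$ and $\Lambda_\epsilon$ converge, uniformly on bounded sets, to limits $F_0$ and $\Lambda_0$. The operator $\Lambda_0$ is invertible, and in the variables $(V',h)=(V-V_h,h)$,
\[
\Lambda_0^{-1}F_0(V',h)=\Big(V',\ \iota^{-1}\!\int_B|\rho\,\bL_0V'+A_h|\,v(x)\,dx\Big).
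\]
Scaling $V'$ down to $0$ in the second component shows that this map vanishes only at $0$ and has the degree of $\iota^{-1}\cE_\rho$. The same then holds for $\Lambda_\epsilon^{-1}F_\epsilon$ when $\epsilon$ is small.

Finally, $\Lambda_\epsilon^{-1}F_\epsilon$ is the map of Lemma \ref{lmDegree}(1), conjugated by $J_\epsilon$ and followed by a linear isomorphism which differs from the identity by an operator of finite rank. The degree of that isomorphism is $\pm1$.
\end{proof}

\subsection{Thin rings}

We now look for weights on which $|A_h|$ depends essentially on a single linear function of $h$. A thin ring has this property because it resists twisting much more than any other deformation. The use of highly contrasted coefficients to prescribe an effective behavior is a familiar idea in elasticity; compare \cite{CS}.

Let $\gamma\subset\bR^3$ be a round circle of radius $a$. Take cylindrical coordinates $(u,\theta,z)$ in which $\gamma=\{u=a,\ z=0\}$, with orthonormal frame $(e_u,e_\theta,e_z)$. Off the axis, the Euclidean metric is conformal to
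\[
\gtil=d\theta^2+u^{-2}(du^2+dz^2),
\]
the product of a circle and the hyperbolic plane. To a smooth trace-free symmetric field $h$ we associate the following 1-form on the hyperbolic plane:
\[
\alpha_h=\int_0^{2\pi}\gtil(h\partial_\theta,\cdot)\,d\theta=\frac1u\int_0^{2\pi}\big(\<he_\theta,e_u\>\,du+\<he_\theta,e_z\>\,dz\big)\,d\theta.
\]
We let $\ell_\gamma(h)$ be the coefficient of $du\wedge dz$ in $d\alpha_h$ at the point $(a,0)$.

Let $D_r$ be the hyperbolic disk of radius $r$ around $(a,0)$, and let $U_r=S^1\times D_r$. Norms on $U_r$ are taken with respect to $\gtil$. Let $\Pi_r$ be the $L^2$-orthogonal projection onto the orthogonal complement of $\bL_0H^1(U_r)$.

\begin{lemma}\label{lmRing}
Fix $h$ and let $r\to0$. If $\ell_\gamma(h)=0$, then $\|\Pi_rh\|_{L^1}=O(r^4)$. If $\ell_\gamma(h)\neq0$, then $\|\Pi_rh\|_{L^1}\geq cr^3$ for some $c>0$.
\end{lemma}

\begin{proof}
We lower indices with $\gtil$. Let $y=(y^1,y^2)$ be normal coordinates on the hyperbolic plane, centered at $(a,0)$, so that $\gtil=d\theta^2+|dy|^2+O(|y|^2)$.

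For $\chi\in C_c^\infty(D_r)$, the tensor $b_\chi=d\theta\otimes\star d\chi+\star d\chi\otimes d\theta$ is trace-free and divergence-free for $\gtil$. (These are the classical axisymmetric TT-tensors; see \cite{BS}.) It is therefore orthogonal to $\bL_0H^1(U_r)$. Moreover,
\[
\int_{U_r}\<b_\chi,h\>=\pm2\int_{D_r}\chi\,d\alpha_h.
\]
In particular $\ell_\gamma(\bL_0V)=0$ for every smooth $V$. Taking $\chi=\chi_0(y/r)$ with $\int\chi_0\neq0$, we have $\|b_\chi\|_{L^2}=O(1)$, and we obtain
\begin{equation}\label{eqLower}
\|\Pi_rh\|_{L^2}\geq cr^2\qquad\text{if }\ell_\gamma(h)\neq0.
\end{equation}

We claim that there are a smooth field $V$ near $\gamma$ and a constant $m$ such that
\begin{equation}\label{eqGauge}
h+\bL_0V=m\,(d\theta\otimes\beta+\beta\otimes d\theta)+O(|y|^2),\qquad\beta=y^1dy^2-y^2dy^1.
\end{equation}
We start from $k=h$ and modify $k$ by multiples of the metric and by terms $\lie_V\gtil$ with $V=O(|y|)$. Modulo $O(|y|^2)$, these terms can be computed in the flat metric $d\theta^2+|dy|^2$. The index $0$ refers to $\theta$, and $i,j,l\in\{1,2\}$.
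\begin{enumerate}
\item Subtract a multiple of the metric so that $k_{00}=0$. Then use $V_0=-k_{0i}y^i$ and $V_i=-\frac12k_{ij}y^j$, with coefficients evaluated at $y=0$. This gives $k=O(|y|)$.
\item Arrange again that $k_{00}=0$, and write $k_{ij}=k_{ijl}y^l$ and $k_{0i}=k_{0il}y^l$ modulo $O(|y|^2)$. Use
\[
V_i=-\tfrac14(k_{ijl}+k_{ilj}-k_{jli})y^jy^l,\qquad V_0=-\tfrac12k_{0il}y^iy^l.
\]
This removes $k_{ij}$ and the symmetric part of $k_{0il}$. What remains has the form \eqref{eqGauge}, with $m$ a function of $\theta$.
\item The field $\vartheta(\theta)(y^1\partial_2-y^2\partial_1)$ changes $m$ into $m+\vartheta'$, which we can make constant.
\end{enumerate}
Taking trace-free parts proves the claim. Applying $\ell_\gamma$ to \eqref{eqGauge} shows that $m=0$ if and only if $\ell_\gamma(h)=0$.

The volume of $U_r$ is $O(r^2)$. If $m=0$, then $\|\Pi_rh\|_{L^2}\leq\|h+\bL_0V\|_{L^2}=O(r^3)$, and so $\|\Pi_rh\|_{L^1}=O(r^4)$. In all cases,
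\[
\|\Pi_rh\|_{L^2}^2=\int_{U_r}\<\Pi_rh,h+\bL_0V\>\leq Cr\|\Pi_rh\|_{L^1}.
\]
Together with \eqref{eqLower}, this gives the second statement.
\end{proof}

\begin{lemma}\label{lmDetect}
Given finitely many non-zero elements of $\cH$ and a non-empty open set $O\subset\bR^3$, there is a circle $\gamma\subset O$ such that $\ell_\gamma$ vanishes on none of these elements.
\end{lemma}

\begin{proof}
For $h\in\cH$, let $P$ be the linearization of the Schouten tensor at the Euclidean metric in the direction $h$. The linearized Cotton--York tensor $\mathcal C(h)_{ij}=\varepsilon_{ikl}\partial_kP_{lj}$ is symmetric and polynomial. If it vanishes, then $P=\nabla^2\varphi$ for some function $\varphi$. The tensor $h+2\varphi\delta$ then has zero linearized curvature, so it is a Lie derivative of $\delta$ and $h=\bL_0V$. By Lemma \ref{lmFormal}, $\mathcal C(h)\not\equiv0$ for $h\neq0$. We can therefore choose $x_0\in O$ and a unit vector $e$ such that $\mathcal C(h)(x_0)(e,e)\neq0$ for each of the given $h$.

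Take Cartesian coordinates centered at $x_0$ with $e=e_3$, and set
\[
w=\partial_1h_{23}-\partial_2h_{13},\qquad q=(\partial_1^2-\partial_2^2)h_{12}+\partial_1\partial_2(h_{22}-h_{11}).
\]
Taylor expansion gives, with $w$, $q$ and their derivatives evaluated at $(0,0,z)$,
\[
\alpha_h=\Big(\frac{\pi u}{4}\,q+O(u^3)\Big)du+\Big(\pi w+\frac{\pi u^2}{8}(\partial_1^2+\partial_2^2)w+O(u^4)\Big)dz.
\]
The formula for the linearized Ricci tensor gives
\[
2\,\mathcal C(h)_{33}=2(\partial_1P_{23}-\partial_2P_{13})=\partial_3q-(\partial_1^2+\partial_2^2)w.
\]
So, for the circle with center $x_0$, axis $e$ and radius $a$,
\[
\ell_\gamma(h)=-\frac{\pi a}{2}\,\mathcal C(h)(x_0)(e,e)+O(a^3).
\]
It suffices to take $a$ small.
\end{proof}

\subsection{A weight of degree two}

The next lemma is where (H1) is used.

\begin{lemma}\label{lmSimplex}
There are distinct points $x_0,\dots,x_{10}\in\bR^3$ and positive numbers $\beta_j$ such that the vectors $w_j=\beta_jv(x_j)$ add up to zero and $w_1,\dots,w_{10}$ is a basis of $\fk^*$.
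\end{lemma}

\begin{proof}
Suppose that a field $Y$ as in \eqref{eqCKV} satisfies $\<Y(x),Qx\>\geq0$ on $\bR^3$. We show that $Y=0$. Let $e_i$ be an orthonormal basis with $Qe_i=q_ie_i$. The linear and cubic parts of the polynomial $\<Y(x),Qx\>$ must vanish. At $e_i$ they take the values $a_iq_i$ and $b_iq_i$, so $a=b=0$. Evaluating the quadratic part at $e_i$ gives $\lambda q_i\geq0$ for all $i$, so $\lambda=0$ because $Q$ is indefinite. The remaining form $\sum_{i<j}\Sigma_{ij}(q_i-q_j)x^ix^j$ is non-negative and trace-free. Hence it is zero, and $\Sigma=0$.

It follows that the convex cone generated by $v(\bR^3)$ is all of $\fk^*$. So finitely many vectors $v(x)$ already generate this cone, and they still do after a small change of the points. The determinant of ten vectors $v(x)$ is a non-zero polynomial in the points. We may thus assume that any ten of our vectors are independent. Now write $0$ as a positive combination of as few of them as possible, using at least one. At most eleven are needed by Carath\'eodory's theorem, and at least eleven by independence.
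\end{proof}

\begin{proposition}\label{propTwo}
There are a ball $B$ and a weight $\rho$ on $B$ such that $\cE_\rho$ vanishes only at $0$ and has degree $\pm2$.
\end{proposition}

\begin{proof}
\emph{The model.} For $s\in\bR^{10}$ write $s_0=s_1+\dots+s_{10}$. Put $b_0=1$ and $b_j=9$ for $j\geq1$, and define
\[
\cE_*(s)=\sum_{j=0}^{10}b_j|s_j|\,w_j=\sum_{j=1}^{10}\big(9|s_j|-|s_0|\big)w_j.
\]
If $\cE_*(s)$ is a multiple of $w_0=-(w_1+\dots+w_{10})$, then $|s_1|,\dots,|s_{10}|$ have a common value $t$, and $|s_0|=kt$ with $k\in\{0,2,\dots,10\}$. In that case $\cE_*(s)=(k-9)t\,w_0$. So $\cE_*$ vanishes only at $0$, and the preimages of $w_0$ are the two points $\pm(1,\dots,1)$. At these points the differential is $\pm(9I-\mathbf1\mathbf1^T)$, where $\mathbf1=(1,\dots,1)$. These two matrices have the same non-zero determinant, because the dimension is even. Hence $\deg\cE_*=\pm2$.

Choose disjoint balls $O_j\ni x_j$ so small that
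\begin{equation}\label{eqOsc}
\sum_{j=0}^{10}b_j\beta_j|s_j|\sup_{O_j}|v-v(x_j)|\leq\tfrac12|\cE_*(s)|\qquad\text{for all }s,
\end{equation}
and let $B$ be a ball centered at $0$ which contains their closures.

\emph{The rings.} By Lemma \ref{lmDetect}, we can find a circle in $O_j$ whose form $\ell_\gamma|_\cH$ avoids any given finite union of proper subspaces of $\cH^*$. We can therefore choose successively circles $\gamma_j\subset O_j$ such that any ten of the forms $\ell_j=\ell_{\gamma_j}|_\cH$ are independent. Then $\ell_0=\sum_{j\geq1}c_j\ell_j$ with all $c_j\neq0$. We use $s_j=c_j\ell_j$ as coordinates on $\cH$, so that $s_0=\ell_0$.

Let $U_j\subset O_j$ be the tube of radius $r$ around $\gamma_j$. Denote by $\gtil_j$, $u_j$ and $\Pi_j$ the corresponding metric, distance to the axis and projection. Pick $h^j\in\cH$ with $s_j(h^j)=1$, and set
\[
m_j=\frac{b_j\beta_j}{\|\Pi_jh^j\|_{L^1}},\qquad\cE^r(h)=\sum_{j=0}^{10}m_j\int_{U_j}|\Pi_jh|\,v\,d\mu^{\gtil_j}.
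\]
Write $h=s_j(h)h^j+h'$ with $\ell_j(h')=0$. Lemma \ref{lmRing} then shows that
\[
m_j\|\Pi_jh\|_{L^1}\to b_j\beta_j|s_j(h)|\qquad\text{as }r\to0,
\]
uniformly on bounded subsets of $\cH$. By \eqref{eqOsc}, we can fix $r$ so small that $|\cE^r-\cE_*|\leq\frac34|\cE_*|$.

\emph{The weight.} Let $\rho=m_ju_j^{-3}$ on $U_j$, so that $\rho\,dx=m_j\,d\mu^{\gtil_j}$ there, and let $\rho=t$ on the rest $B'$ of $B$. For $h\in\cH$, choose $V_*\in H^1(B)$, independent of $t$, such that $h+\bL_0V_*=\Pi_jh$ on each $U_j$. Comparing the minimizer $V_h$ with $V_*$ and using Pythagoras' theorem on each tube, we get
\[
\sum_jm_j\|h+\bL_0V_h-\Pi_jh\|^2_{L^2(U_j)}+t\int_{B'}|h+\bL_0V_h|^2dx\leq t\int_{B'}|h+\bL_0V_*|^2dx.
\]
So, as $t\to0$, $A_h$ converges in $L^2$ to $\rho\,\Pi_jh$ on $U_j$ and to $0$ on $B'$. Since $A_h$ is linear in $h$, $\cE_\rho\to\cE^r$ uniformly on bounded sets. For small $t$ we obtain $|\cE_\rho-\cE_*|<|\cE_*|$ away from $0$, and the proposition follows.
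\end{proof}

Propositions \ref{propTwo}, \ref{propReduction}, \ref{propExtension} and \ref{propEffective}, applied in this order, give our second theorem.

\begin{theorem}\label{thmSaddle}
Let $n=3$ and $\tau>0$, and assume that some point $p\in M$ satisfies \textup{(H1)} and \textup{(H2)}. Then there is a smooth weight $\rho$ with $\deg(M,\rho)=\pm2$, and the lapse $\eta=1/2\rho$ is effective.
\end{theorem}

\section{Generic mean curvatures}\label{secGeneric}

We first check that (H2) holds at most points. The argument is the one used by K. Nomizu for Killing fields \cite{Nom}.

\begin{lemma}\label{lmNomizu}
If $n=3$ and $g$ has no local conformal Killing vector field, then \textup{(H2)} holds on a dense subset of $M$.
\end{lemma}

\begin{proof}
Conformal Killing vector fields correspond to the parallel sections of a connection on a vector bundle of rank $10$ (see \cite[Equations (2.9)--(2.12)]{BCS}), and formal ones correspond to formal parallel sections. Let $F$ be the curvature of this connection. Let $K^k_x$ be the common kernel of $F,\nabla F,\dots,\nabla^kF$ at $x$. A non-zero formal parallel section at $x$ has a non-zero value there, which lies in every $K^k_x$.

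By semicontinuity, the dimensions of $K^0,\dots,K^{11}$ are locally constant on a dense open set. Near a point $x$ of this set, $K^k=K^{k+1}$ for some $k\leq10$. If $e$ is a section of $K^k$, differentiating $(\nabla^jF)e=0$ for $j\leq k$ shows that $\nabla e$ takes values in $K^k$. So $K^k$ is a parallel subbundle on which the connection is flat. As there is no local conformal Killing vector field, $K^k=0$, and (H2) holds at $x$.
\end{proof}

Next we show that on the sphere no choice of lapse can help. Testing against a vector field as below is the idea of \cite[Proposition 1.6]{DGH} and \cite[Theorem 1.2]{Ngu}. We only add that the resulting obstruction is open in $\tau$, present for every metric, and independent of the lapse.

\begin{proposition}\label{propSphere}
Let $g$ be a metric on $S^n$ without conformal Killing vector fields. There is a non-empty $C^2$-open set of positive functions $\tau$ with the following property. For every lapse and every TT-tensor $\sigma\not\equiv0$, the system \eqref{system} with TT-tensor $t\sigma$ has no solution when $t$ is large.
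\end{proposition}

\begin{proof}
Let $\psi$ range over a small $C^2$-neighborhood of a Morse function with exactly two critical points. Let $r$ be the distance to the two critical points of $\psi$. Using a partition of unity, patch $\nabla\psi$ with $r\nabla r$ near the minimum and with $-r\nabla r$ near the maximum. Since $\bL(r\nabla r)=O(r^2)$, the resulting field $X$ satisfies $d\psi(X)\geq cr^2$ and $|\bL X|\leq Cr^2$, with constants that are uniform in $\psi$. For a fixed large $a$ and $\tau=e^{a\psi}$, we thus have
\begin{equation}\label{eqObstruction}
\omega(X)>\tfrac12|\bL X|\qquad\text{except at two points.}
\end{equation}

Suppose that there are solutions for $t_k\sigma$ with $t_k\to\infty$. They give functions $f_k=\Phi(A_k)$, where $A_k=t_k\sigma+S_\rho(f_k\omega)$. Divide by $t_k+\|f_k\|_{C^0}$, pass to a subsequence and apply Lemma \ref{lmLich}. We obtain a continuous tensor field $A$ and a number $t\geq0$ with
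\[
A=t\sigma+S_\rho(|A|\omega),\qquad t+\|A\|_{C^0}=1.
\]
By \eqref{eqWeak}, $\int_M|A|\,\omega(X)=-\frac12\int_M\<A,\bL X\>$, so \eqref{eqObstruction} forces $A=0$. Then $t=1$ and $\sigma=0$, a contradiction.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thmMain}
Let $M$ be a closed connected 3-manifold, and let $g$ be a metric of any Yamabe class with no local conformal Killing vector field.
\begin{enumerate}
\item If $M$ is not diffeomorphic to $S^3$, there is a $C^\infty$-open and dense set of positive functions $\tau$ each of which admits a lapse $\eta$ with the following property. For every TT-tensor $\sigma$, with $\sigma\not\equiv0$ if $\cY_g\geq0$, the set of solutions to \eqref{system} is non-empty and compact.
\item If $M=S^3$, there is a non-empty $C^\infty$-open set of positive functions for which no such lapse exists.
\end{enumerate}
\end{theorem}

\begin{proof}
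The second statement follows from Proposition \ref{propSphere}. For the first, let $\mathcal O$ be the set of pairs $(g,\tau)$ such that $M$ is rigid and some smooth weight has a non-zero degree. This set is open by Lemma \ref{lmDegree}, and its elements admit an effective lapse by Proposition \ref{propEffective}. It remains to prove that, for our metric $g$, the functions $\tau$ with $(g,\tau)\in\mathcal O$ are dense.

Any positive function can be approximated by a positive Morse function. If the latter had no critical point of index $1$ or $2$, it would have exactly one minimum and one maximum, since $M$ is connected. Then $M$ would be $S^3$ by Reeb's theorem. So there is a non-degenerate saddle point, and a further small perturbation makes it satisfy (H1). Finally, we compose the function with a diffeomorphism close to the identity which moves this critical point into the dense set of Lemma \ref{lmNomizu}. This preserves (H1), so Theorem \ref{thmSaddle} applies.
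\end{proof}

Metrics with no local conformal Killing vector field form a residual set \cite[Theorems 2.1 and 4.1]{BCS}. So for a 3-manifold $M\neq S^3$, the set $\mathcal O$ is open and dense among all pairs $(g,\tau)$ with $\tau>0$.

One can also keep $\tau$ fixed, provided that it has a non-degenerate saddle point $p$. Perturb $g$ so that (H1) holds at $p$ and there is no local conformal Killing vector field, then pull $g$ back by a diffeomorphism close to the identity so that (H2) holds at $p$. Thus $(g,\tau)\in\mathcal O$ for a $C^\infty$-open and dense set of metrics $g$. For such $\tau$ in dimension three, this answers the density question of \cite{DGH} when it is posed for conformal classes.

\end{document}
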